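\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\NNef}{\operatorname{NNef}}
\newcommand{\Bm}{\mathbf{B}_{-}}
\newcommand{\Ps}{P_{\sigma}}
\newcommand{\Ns}{N_{\sigma}}

\begin{document}

\title{Almost Properness of the Pseudo-effective Reduction Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a pseudo-effective divisor on a normal projective variety. We show that the pseudo-effective reduction map of $L$ becomes almost proper after a blow-up centered in the restricted base locus, answering a question of Lehmann, and we identify the exact obstruction to almost properness. We construct the map and prove these results over every algebraically closed field, and also for pseudo-effective $(1,1)$-classes on compact complex varieties with no K\"ahler hypothesis. For the $L$-trivial reduction map the same question has a negative answer.
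\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a pseudo-effective divisor on a projective variety $X$. When $L$ is nef, \cite{8authors} constructs a rational map that contracts the directions in which $L$ is numerically trivial. This map is \emph{almost proper}: it restricts to a proper morphism between dense Zariski open sets. Thus its general fibers are disjoint subvarieties of $X$ itself.

For complex projective varieties, \cite{eckl05} and \cite{lehmann14} extend the construction to all pseudo-effective divisors. There are two extensions, the pseudo-effective reduction map and the $L$-trivial reduction map, and an example of \cite{bdpp} shows that neither is almost proper in general. Question 5.11 of \cite{lehmann14} asks whether the first one becomes almost proper on a model centered in the restricted base locus $\Bm(L)$. Remark 1.5 of the same paper raises the problem of constructing the maps in positive characteristic. We settle both problems, and for the pseudo-effective reduction map we also remove the projectivity hypothesis.

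We work in either of two settings.
\begin{itemize}
\item[(P)] A variety is an integral projective scheme over an algebraically closed field $k$ of any characteristic. A class on $X$ is an element of $N^{1}(X)_{\mathbb{R}}$.
\item[(A)] A variety is an irreducible reduced compact complex space, and rational means meromorphic. A class on $X$ is an element of the Bott--Chern group $H^{1,1}_{BC}(X,\mathbb{R})$.
\end{itemize}
We call a variety \emph{good} if it is normal and $\mathbb{Q}$-factorial in setting (P), or smooth in setting (A).

\subsection{Pseudo-effective reduction map}

A pseudo-effective class $\alpha$ on a good variety has a divisorial Zariski decomposition $\alpha \equiv \Ps(\alpha) + \Ns(\alpha)$. On any variety $X$, the non-nef locus $\NNef(\alpha)$ is the union of the sets $\phi(\Supp \Ns(\phi^{*}\alpha))$ over all good birational models $\phi: Y \to X$. For a divisor $L$ we have $\NNef(L) \subset \Bm(L)$.

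A \emph{covering family} of $X$ consists of a fibration $s: U \to V$ of good varieties and a surjective morphism $w: U \to X$. It is \emph{$\alpha$-trivial} if $\Ps(w^{*}\alpha)$ restricts to zero on a general fiber of $s$.

\begin{thrm} \label{main}
Let $X$ be a normal variety in setting \textup{(P)} or \textup{(A)} and let $\alpha$ be a pseudo-effective class on $X$. There are a good model $\phi: Y \to X$ and a fibration $\pi: Y \to Z$ onto a good variety with the following properties.
\begin{enumerate}
\item $\Ps(\phi^{*}\alpha)|_{F} \equiv 0$ for a general fiber $F$ of $\pi$.
\item The map $X \dashrightarrow Z$ contracts the general member of every $\alpha$-trivial covering family. In particular it factors birationally through every fibration satisfying \textup{(1)}.
\item $\Ps(\phi^{*}\alpha) \equiv \Ps(\pi^{*}\beta)$ for a pseudo-effective class $\beta$ on $Z$.
\item There are a Zariski closed set $\Sigma \subset X$ of codimension at least $2$, contained in $\NNef(\alpha)$, and a projective birational morphism $\mu: X' \to X$ which is an isomorphism over $X \setminus \Sigma$, such that $X' \dashrightarrow Z$ is almost proper.
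\end{enumerate}
If $X$ is smooth and the characteristic is $0$, then $\mu$ can be taken to be a composition of blow-ups with smooth centers.
\end{thrm}

Properties (1) and (2) determine $X \dashrightarrow Z$ up to birational equivalence; it is the pseudo-effective reduction map of $\alpha$. For complex projective varieties the maximal quotient satisfying (1) is constructed in \cite{lehmann14} Theorem 1.3, following \cite{eckl05}, and (3) then follows from \cite{lehmann15}. For nef classes on K\"ahler spaces there is a reduction map defined by curves in \cite{hp15}. Property (4) is new already for smooth complex projective varieties, where it answers Lehmann's question.

The next theorem shows that (4) uses the correct locus. Let $I \subset X$ be the indeterminacy locus of $X \dashrightarrow Z$ and write $X_{z} = \phi(\pi^{-1}(z))$.

\begin{thrm} \label{exact}
In Theorem \ref{main} suppose that $X$ is good, and in setting \textup{(P)} that $k$ is uncountable. Then for very general $z \in Z$
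\begin{equation*}
X_{z} \cap I = X_{z} \cap \NNef(\Ps(\alpha)).
\end{equation*}
Thus the pseudo-effective reduction map is almost proper on $X$ if and only if its very general fiber avoids $\NNef(\Ps(\alpha))$.
\end{thrm}

\begin{rmk}
When $\alpha$ is nef, $\NNef(\alpha)$ is empty. So every nef class on a compact complex manifold has an almost proper reduction map. One cannot ask for a morphism in (4), since by \cite{8authors} this already fails for nef divisors.
\end{rmk}

\subsection{$L$-trivial reduction map}

Our methods also extend \cite{lehmann14} Theorem 1.1 to arbitrary characteristic. Furthermore, they replace chains of curves by a single curve.

\begin{thrm} \label{ltrivial}
Let $X$ be a normal projective variety over an uncountable algebraically closed field and let $L$ be a pseudo-effective $\mathbb{R}$-Cartier divisor. There are a good model $\phi: Y \to X$ and a fibration $\pi: Y \to Z$, with general fiber $F$, such that:
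\begin{enumerate}
\item An irreducible curve $C$ through a very general point of $Y$ satisfies $\phi^{*}L \cdot C > 0$ unless $\pi$ contracts it.
\item If $\dim F > 0$, then for every $m$ a general $m$-tuple of points in a general fiber lies on one irreducible curve $C$ in that fiber with $\phi^{*}L \cdot C = 0$.
\item $\phi^{*}L|_{F}$ has numerical dimension $0$: on a good model of $F$ it is pseudo-effective with positive part $\equiv 0$.
\item Every fibration on a model of $X$ satisfying \textup{(1)} factors birationally through $\pi$.
\end{enumerate}
\end{thrm}

For log canonical divisors of numerical dimension $0$, a statement like (2) is proved in \cite{gl13} by running the minimal model program. Example \ref{notproper} shows that the $L$-trivial reduction map of a smooth rational threefold need not be almost proper on any model centered in $\Bm(L)$.

The idea behind the construction is to express triviality along fibers as a relation on $X \times X$: the two pull-backs of $\alpha$ should have the same positive part. This condition is preserved by composition of correspondences, so there is a largest correspondence satisfying it. Almost properness then follows from maximality. If general fibers met outside of $\NNef(\alpha)$, the fibers through a common point would give a $\beta$-trivial covering family of $Z$.

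\section{Background}

Unless a setting is named, each statement is made in both (P) and (A).

\subsection{Definitions}

Divisors have real coefficients, and $\equiv$ denotes equality of classes. A \emph{model} of $X$ is a projective birational morphism $Y \to X$ with $Y$ normal. A \emph{fibration} is a surjective morphism $f$ of normal varieties with $f_{*}\mathcal{O} = \mathcal{O}$. Its general fibers are irreducible, and we give them the reduced structure. For a surjective morphism $e$, a divisor is \emph{$e$-vertical} if the image of its support is a proper subset and \emph{$e$-exceptional} if this image has codimension at least $2$.

Every variety $X$ has a good model. In characteristic $0$ we may take a resolution. In characteristic $p$, \cite{dejong} Theorem 7.3 gives a purely inseparable alteration $Q \to X$ where $Q$ is the quotient of a smooth projective variety by a finite group. The space $Q$ with the sheaf $\mathcal{O}_{Q} \cap k(X)$ is finite over a Frobenius twist of $Q$, so it is a model of $X$. It has a finite cover by a smooth variety, so it is $\mathbb{Q}$-factorial.

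We use the flattening theorem of \cite{rg71} and \cite{hironaka75}: given a surjective morphism $W \to Y$, there is a blow-up $Y' \to Y$, centered in the image of the non-flat locus, such that the main component of $W \times_{Y} Y'$ is flat over $Y'$.

In setting (P) we use the Hodge index theorem on a variety of dimension $n \geq 2$. The form $(a,b) \mapsto a \cdot b \cdot H_{1} \cdots H_{n-2}$ has at most one positive eigenvalue when the $H_{i}$ are nef, and is nondegenerate when they are ample. In particular, a class that vanishes against every product of $n-1$ ample classes is zero. The facts about currents used in setting (A) can be found in \cite{demailly}.

\begin{lem} \label{reflect}
Let $e: W \to Y$ be a surjective morphism of good varieties, $\delta$ a class on $Y$, and $E$ an $e$-exceptional divisor. If $e^{*}\delta + E$ is pseudo-effective then so is $\delta$. If $e^{*}\delta + E \equiv 0$ then $\delta \equiv 0$. In setting \textup{(P)} the last statement holds for arbitrary varieties and $\mathbb{R}$-Cartier $E$.
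\end{lem}

\begin{proof}
In (P), intersect with $A^{r}$, where $A$ is ample and $r = \dim W - \dim Y$, and push forward. This kills $E$ and takes $e^{*}\delta$ to a positive multiple of $\delta$.

In (A), let $\theta \in \delta$ be smooth and suppose $e^{*}\theta + [E] + dd^{c}u \geq 0$. The maximum of $u$ along the fibers is locally bounded above outside $e(\Supp E)$, and is $\theta$-psh there over the regular values of $e$. It extends across the critical values by boundedness, and across $e(\Supp E)$ because this set has codimension at least $2$. So $\delta$ is pseudo-effective. For the second statement apply this to $\pm\delta$.
\end{proof}

A class on an arbitrary variety is pseudo-effective if its pull-back to a good model is. By the lemma the choice of model does not matter.

\subsection{Divisorial Zariski Decompositions}

Let $\gamma$ be a pseudo-effective class on a good variety. In (P), fix an ample class $A$ and let $\gamma[\epsilon]$ be the set of effective divisors $T \equiv \gamma + \epsilon A$. In (A), fix a Hermitian form $\omega$ and let $\gamma[\epsilon]$ be the set of closed currents $T \in \gamma$ with $T \geq -\epsilon\omega$. For a prime divisor $\Gamma$, let $\mult_{\Gamma}T$ be the coefficient or generic Lelong number of $T$ along $\Gamma$. Set
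\begin{equation*}
\sigma_{\Gamma}(\gamma) = \lim_{\epsilon \downarrow 0} \inf_{T \in \gamma[\epsilon]} \mult_{\Gamma} T, \qquad \Ns(\gamma) = \sum_{\Gamma} \sigma_{\Gamma}(\gamma)\Gamma,
\end{equation*}
and let $\Ps(\gamma)$ be the class $\gamma - \Ns(\gamma)$. We call $\gamma$ \emph{movable} if $\Ns(\gamma) = 0$. A point lies outside $\Bm(\gamma)$ if for every $\epsilon > 0$ it avoids the support (in (P)) or the singularities (in (A)) of some $T \in \gamma[\epsilon]$.

\begin{prop}[\cite{nakayama} Section III.1, \cite{boucksom} Sections 2 and 3] \label{basic}
With notation as above:
\begin{enumerate}
\item $\Ns(\gamma)$ is a finite sum independent of $A$ or $\omega$, and $\Ps(\gamma)$ is movable. Each $\sigma_{\Gamma}$ is lower semi-continuous on the pseudo-effective cone.
\item If $E \geq 0$ and $\gamma - E$ is movable, then $\Ns(\gamma) \leq E$.
\item If $0 \leq E \leq \Ns(\gamma)$, then $\gamma - E$ is pseudo-effective and $\Ns(\gamma - E) = \Ns(\gamma) - E$.
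\item $\Bm(\gamma)$ is a countable union of proper subvarieties. If $\gamma$ is movable they have codimension at least $2$, and $\gamma$ is pseudo-effective on every prime divisor.
\end{enumerate}
\end{prop}

Nakayama's proofs of these facts only use that prime divisors are $\mathbb{Q}$-Cartier and that $N^{1}$ is finite dimensional, so they apply in setting (P); compare \cite{chms} Section 2. We need the following form of the negativity lemma.

\begin{lem}[cf.~\cite{nakayama} III.5.1] \label{negativity}
Let $e: W \to Y$ be a good model of a normal variety. Suppose that $D$ is a divisor with $e_{*}D \geq 0$ and that $e^{*}\delta - D$ is movable for some class $\delta$ on $Y$. Then $D \geq 0$.
\end{lem}

\begin{proof}
Write $D = D_{+} - D_{-}$ with $D_{\pm}$ effective and without common components. Then $D_{-}$ is $e$-exceptional.

In (P), suppose $D_{-} \neq 0$. Put $n = \dim W$ and $l = \dim e(\Supp D_{-})$, and let $H$ and $A$ be ample on $Y$ and $W$. Consider the form $q(a,b) = a \cdot b \cdot (e^{*}H)^{l} \cdot A^{n-2-l}$. The divisor $D_{-}$ is orthogonal to every class from $Y$, while $q(e^{*}H,e^{*}H) > 0$ and $q(D_{-},A) > 0$. The Hodge index theorem gives $q(D_{-},D_{-}) < 0$. As $q(D_{+},D_{-}) \geq 0$, we get $q(e^{*}\delta - D, D_{-}) < 0$. This contradicts Proposition \ref{basic} (4).

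In (A), work over a small Stein open set $B \subset Y$. On $e^{-1}(B)$ there is an effective divisor whose negative is $e$-ample, so after shrinking $B$ there is a psh function $\psi$ with $dd^{c}\psi \geq \omega$. Given a prime divisor $\Gamma$, choose $T \in (e^{*}\delta - D)[\epsilon]$ with $\mult_{\Gamma}T = 0$ and write $T + [D] = dd^{c}u$ on $e^{-1}(B)$. The function $u + \epsilon\psi$ is psh away from $D_{-}$. It descends to the complement of a codimension $2$ subset of $B$ and extends to a psh function on $B$ by normality. Hence $T + [D] + \epsilon\, dd^{c}\psi \geq 0$. Take multiplicities along $\Gamma$ and let $\epsilon \to 0$.
\end{proof}

\subsection{Pull-backs}

For smooth complex projective varieties the next result follows from \cite{nakayama} III.5.15. The gluing step in its analytic proof is the standard one from \cite{demailly92}.

\begin{prop} \label{valuative}
Let $e: W \to Y$ be a surjective morphism of good varieties, $\gamma$ a pseudo-effective class on $Y$, and $\Gamma$ a prime divisor on $W$. Then
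\begin{equation*}
\sigma_{\Gamma}(e^{*}\gamma) = \lim_{\epsilon \downarrow 0} \inf_{T \in \gamma[\epsilon]} \mult_{\Gamma} e^{*}T.
\end{equation*}
\end{prop}

\begin{proof}
The inequality $\leq$ follows from the definition. We prove the opposite one. Let $r = \dim W - \dim Y$.

\smallskip
\emph{Setting \textup{(P)}.} First suppose $e$ is birational. Since $Y$ is $\mathbb{Q}$-factorial, we may use an ample class on $W$ of the form $e^{*}A - E$ with $E$ effective and exceptional. If $D \in (e^{*}\gamma)[\epsilon]$, then $e_{*}D \in \gamma[\epsilon]$, and $e^{*}e_{*}D = D + \epsilon E$ by Lemma \ref{negativity}. The formula follows.

Next suppose $e(\Gamma)$ is a divisor $\Theta$. Let $\Gamma_{i}$ be the prime divisors with image $\Theta$ and put $m_{i} = \mult_{\Gamma_{i}}e^{*}\Theta$. We know that $\sigma_{\Gamma_{i}}(e^{*}\gamma) \leq m_{i}\sigma_{\Theta}(\gamma)$ and must prove equality. By Proposition \ref{basic} (4) there is $D \in (e^{*}\gamma)[\epsilon]$ with $\mult_{\Gamma_{i}}D = \sigma_{\Gamma_{i}}(e^{*}\gamma)$ for all $i$. Cut $D$ by $r$ general members of a fixed very ample system and push forward. We obtain an effective divisor of class $c\gamma + \epsilon\eta$, for a fixed class $\eta$, whose coefficient along $\Theta$ is $\sum c_{i}\mult_{\Gamma_{i}}D$. Here $c > 0$ and $c_{i} > 0$ are the degrees of the generic fibers of $W \to Y$ and $\Gamma_{i} \to \Theta$. The same operation applied to $e^{*}\Theta$ shows that $c = \sum c_{i}m_{i}$. By semi-continuity
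\begin{equation*}
\sum c_{i}m_{i}\sigma_{\Theta}(\gamma) \leq \sum c_{i}\sigma_{\Gamma_{i}}(e^{*}\gamma),
\end{equation*}
so equality holds for each $i$.

If $e(\Gamma) = Y$ both sides vanish. In the remaining case, flattening gives good models $W' \to W$ and $Y' \to Y$ and a morphism $W' \to Y'$ that takes the strict transform of $\Gamma$ onto a divisor. Combine the birational case for the two models with the divisorial case for $W' \to Y'$.

\smallskip
\emph{Setting \textup{(A)}.} Fix a smooth form $\theta \in \gamma$. Choose a composition of smooth blow-ups $\mu: Y' \to Y$ such that the main component $W'$ of $W \times_{Y} Y'$ is flat over $Y'$. Suppose that $e^{*}\theta + dd^{c}u \geq -\epsilon\omega_{W}$, and let $m(y)$ be the maximum of $u$ on the fiber of $W'$ over $y \in Y'$. All open sets and constants below are independent of $u$ and $\epsilon$.

Fix $y_{0} \in Y'$. Since the fibers have dimension $r$, each point of $W'$ over $y_{0}$ has a neighborhood $O$ with a finite surjective map $O \to B \times \Delta^{r}$ over a neighborhood $B$ of $y_{0}$. We may assume that near the image of $O$ in $W$ there is a smooth function $0 \leq \rho \leq C_{0}$ with $dd^{c}\rho \geq \omega_{W}$. Then $u + \epsilon\rho$ is $\theta$-psh on $O$. Take its maximum over the fibers of the finite map, and then the regularized supremum over $\Delta^{r}$. The result is $\mu^{*}\theta$-psh on $B$. After shrinking $B$, finitely many such sets $O$ cover its preimage. The maximum $v_{B}$ of the corresponding functions is $\mu^{*}\theta$-psh, and
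\begin{equation*}
m \leq v_{B} \leq m + C_{0}\epsilon \quad \text{almost everywhere on } B.
\end{equation*}

Choose finitely many such sets $B_{i}$ and open sets $B_{i}' \Subset B_{i}$ covering $Y'$. Let $\chi_{i}$ be a smooth function on $B_{i}$ equal to $0$ on $B_{i}'$ and to $-2$ outside a compact subset. Define
\begin{equation*}
v'(y) = \max_{i \,:\, y \in B_{i}} \left( v_{B_{i}}(y) + C_{0}\epsilon\chi_{i}(y) \right).
\end{equation*}
On overlaps $v_{B_{i}} \leq v_{B_{j}} + C_{0}\epsilon$, so the $i$th term does not affect the maximum near $\partial B_{i}$. Thus $\mu^{*}\theta + dd^{c}v' \geq -C_{1}\epsilon\omega_{Y'}$, and $v' \geq m$ almost everywhere.

There is an effective divisor on $Y'$ whose negative is $\mu$-ample, and hence a quasi-psh function $\psi$ with $dd^{c}\psi \geq C_{1}\omega_{Y'} - C_{2}\mu^{*}\omega_{Y}$. So $v' + \epsilon\psi$ descends to a function $v$ on $Y$ with $T := \theta + dd^{c}v \in \gamma[C_{2}\epsilon]$. On a resolution of $W'$ we have $v \geq u + \epsilon\psi$. Therefore $\mult_{\Gamma}e^{*}T \leq \mult_{\Gamma}(e^{*}\theta + dd^{c}u) + C_{3}\epsilon$, as required.
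\end{proof}

\begin{cor} \label{pullback}
Let $e: W \to Y$ be a surjective morphism of good varieties and let $\gamma$ be pseudo-effective on $Y$.
\begin{enumerate}
\item $e(\Supp \Ns(e^{*}\gamma)) \subset \Bm(\gamma)$.
\item If $j: U \to W$ is a morphism from a good variety and $e \circ j$ is surjective, then $\Ns(j^{*}e^{*}\gamma) \geq j^{*}\Ns(e^{*}\gamma)$.
\item $\Ps(e^{*}\gamma) \equiv \Ps(e^{*}\Ps(\gamma)) \equiv e^{*}\Ps(\gamma) - E$ for an effective $e$-exceptional divisor $E$.
\end{enumerate}
\end{cor}

It will be important that $j$ need not be surjective in (2).

\begin{proof}
(1) is immediate. In particular $\Ns(e^{*}\gamma)$ is $e$-vertical, so its pull-back in (2) is defined. Given $\eta > 0$, for small $\epsilon$ the divisorial part of $e^{*}T$ is at least $(1-\eta)\Ns(e^{*}\gamma)$ for every $T \in \gamma[\epsilon]$. Pulling back by $j$ and applying Proposition \ref{valuative} to $e \circ j$ gives (2). As a special case $\Ns(e^{*}\gamma) \geq e^{*}\Ns(\gamma)$. Now (3) follows from Proposition \ref{basic} (3), (4) and from (1) applied to $\Ps(\gamma)$.
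\end{proof}

\section{Generic Quotients}

Quotients by families of subvarieties originate in \cite{campana81}. Generic versions appear in \cite{kollar} Section IV.4, \cite{eckl05}, and \cite{lehmann14}. We give a formulation in terms of correspondences that covers both settings.

\begin{defn}
A \emph{correspondence} on $X$ is a subvariety $R \subset X \times X$ containing the diagonal. Given two correspondences, consider
\begin{equation*}
R \times_{X} R' = \{ (x,y,z) \mid (x,y) \in R, \ (y,z) \in R' \}.
\end{equation*}
An irreducible component of this set is \emph{dominant} if it surjects onto the middle factor. The image of a dominant component under $(x,y,z) \mapsto (x,z)$ is called a \emph{composite} of $R$ and $R'$.
\end{defn}

A covering family $(s: U \to V, w)$ defines a correspondence $R(s,w)$, the image of the unique component of $U \times_{V} U$ that dominates $V$. When $w$ is a model and $s = \pi$ we write $R(\pi)$. The inclusion $R(s,w) \subset R(\pi)$ means that $\pi$ contracts the general member of the family. If $R(\pi') \subset R(\pi)$, then $\pi$ factors birationally through $\pi'$. This remains true in characteristic $p$, because the function field of the base of $\pi'$ is algebraically closed in $k(X)$.

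\begin{lem} \label{composite}
Let $R$ and $R'$ be correspondences.
\begin{enumerate}
\item For general $y \in X$, every component of the fiber over $y$ of either projection $R \to X$ contains $(y,y)$.
\item Every dominant component of $R \times_{X} R'$ surjects onto $R$ and $R'$, and every composite contains $R \cup R'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R^{\nu}$ be the normalization and $R^{\nu} \to \widetilde{X} \to X$ the Stein factorization of the projection. The components in (1) are images of fibers of $R^{\nu} \to \widetilde{X}$. The points of $\widetilde{X}$ whose fibers meet the preimage of the diagonal form a closed set surjecting onto $X$. This set must be all of $\widetilde{X}$, proving (1).

Let $W$ be a dominant component. Its fiber over a general $y$ contains the product of a component of the fiber of $R$ and a component of the fiber of $R'$. By (1), the closed set $\{ (x,y) \in R \mid (x,y,y) \in W \}$ contains a component of the general fiber of $R$, so it equals $R$. Likewise $(y,y,z) \in W$ for all $(y,z) \in R'$. This gives (2).
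\end{proof}

\begin{prop} \label{quotient}
Let $\mathcal{R}$ be a non-empty set of correspondences on $X$ that is closed under transposition and under taking composites. Then there are a good model $Y \to X$ and a fibration $\pi: Y \to Z$ onto a good variety such that $R(\pi)$ belongs to $\mathcal{R}$ and contains every member of $\mathcal{R}$.
\end{prop}

\begin{proof}
Choose $R \in \mathcal{R}$ of maximal dimension. By Lemma \ref{composite}, every composite of $R$ with a member $R'$ of $\mathcal{R}$ equals $R$, and so $R' \subset R$. In particular $R$ is symmetric. Write $R_{x} \subset X$ for its fiber over $x$.

Let $X^{0}$ be a dense Zariski open set on which Lemma \ref{composite} (1) holds and which avoids the images in the middle factor of the non-dominant components of $R \times_{X} R$. If $(x,y)$ and $(y,z)$ lie in $R$ and $y \in X^{0}$, then $(x,z) \in R$. So for $x,y \in X^{0}$ we have $(x,y) \in R$ if and only if $R_{x} = R_{y}$. Consequently every component of $R_{x}$ contains $R_{x} \cap X^{0}$. For general $x$ this set is dense in $R_{x}$, so $R_{x}$ is irreducible.

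Send a general point $x$ to the cycle of the fiber $R_{x}$, whose multiplicity is constant on an open set. This defines a rational map from $X$ onto a subvariety of the Chow variety or Barlet space. On a dense open set, two points have the same image exactly when they are related by $R$, and the general fibers are irreducible. Resolve this map, take the Stein factorization, and pass to good models.
\end{proof}

\section{Relative Triviality}

Let $f$ be a fibration of good varieties. A class is \emph{$f$-trivial} if it restricts to zero on a general fiber. We show in this section that $f$-trivial positive parts come from the base. For complex projective varieties this is due to \cite{lehmann15}, which builds on \cite{nakayama} III.5 and V.2.26. Our argument in setting (P) adapts theirs.

\begin{lem} \label{squeeze}
Suppose that $\gamma \equiv \gamma' + G - E$, where $\gamma$ is pseudo-effective, $\gamma'$ is $f$-trivial, $G$ is $f$-vertical, and $E$ is effective. Then $E$ is $f$-vertical and $\gamma$ is $f$-trivial.
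\end{lem}

\begin{proof}
We may assume the general fiber $F$ has dimension $r > 0$. In (P), for $A$ ample we have $0 \leq \gamma \cdot A^{r-1} \cdot F = -E \cdot A^{r-1} \cdot F$. In (A), a positive current $T \in \gamma$ can be restricted to almost every $F$. Then $T|_{F} + [E|_{F}]$ is a positive current in the zero class of a compact manifold, so it vanishes. In both cases $E$ is vertical, and the second statement follows.
\end{proof}

Given a fibration $f: X \to Z_{0}$ of good varieties, choose a good model $Z \to Z_{0}$ such that the main component of $X \times_{Z_{0}} Z$ is flat over $Z$. Let $Y_{1}$ be the normalization of this component and let $Y \to Y_{1}$ be a good model. We call the induced maps $\phi: Y \to X$ and $g: Y \to Z$ a \emph{neat model} of $f$. Since $Y_{1} \to Z$ is equidimensional, every $g$-exceptional divisor is exceptional over $Y_{1}$, and hence over $X$.

\begin{prop} \label{vertical}
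Let $f: X \to Z_{0}$ be a fibration of good varieties and let $\gamma$ be movable and $f$-trivial. Then $\gamma$ is the sum of a class from $Z_{0}$ and the class of an $f$-vertical divisor.
\end{prop}

\begin{proof}
Let $d = \dim Z_{0}$ and $n = \dim X = d+r$. The case $d = 0$ is clear.

\smallskip
\emph{Setting \textup{(A)}.} Let $T \in \gamma$ be a positive current and let $Z^{0}$ be the Zariski open set over which $f$ is smooth. As in Lemma \ref{squeeze}, $T$ restricts to zero on almost every fiber. In local coordinates with $f(z,t) = z$, the coefficients of $T$ along $dt_{i} \wedge d\bar{t}_{j}$ therefore vanish. The mixed coefficients vanish by positivity, and the remaining ones are independent of $t$ because $T$ is closed. As the fibers are connected, $T = f^{*}S$ over $Z^{0}$ for a closed positive current $S$. We have
\begin{equation*}
\int_{Z^{0}} \Big( \int_{f^{-1}(z)} \omega_{X}^{r} \Big) \, S \wedge \omega_{Z_{0}}^{d-1} \leq \int_{X} T \wedge f^{*}\omega_{Z_{0}}^{d-1} \wedge \omega_{X}^{r} < \infty.
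\end{equation*}
By Lelong's inequality the volumes of the fibers have a positive lower bound, so $S$ has finite mass. By the Skoda--El Mir theorem it extends to a closed positive current $\overline{S}$ on $Z_{0}$. The current $T - f^{*}\overline{S}$ is closed, has order $0$, and is supported on $f^{-1}(Z_{0} \setminus Z^{0})$. By the support theorem it is a vertical divisor.

\smallskip
\emph{Setting \textup{(P)}.} If $r = 0$ every divisor is vertical, so assume $r > 0$. Take a neat model and put $\gamma_{Y} = \Ps(\phi^{*}\gamma)$. By Corollary \ref{pullback} and Lemma \ref{squeeze}, $\phi_{*}\gamma_{Y} \equiv \gamma$ and $\gamma_{Y}$ is $g$-trivial. Let $A$ be ample on $Y$, let $a$ be the degree of $A^{r}$ on the generic fiber of $g$, and set $\beta = \frac{1}{a}g_{*}(\gamma_{Y} \cdot A^{r})$. The class $\phi_{*}g^{*}\beta$ is represented by an $f$-vertical divisor. So it suffices to prove
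\begin{equation} \label{test}
(\gamma - \phi_{*}g^{*}\beta) \cdot H_{1} \cdots H_{n-1} = 0
\end{equation}
for all very ample $H_{i}$ on $X$. To compute this number we may extend $k$ to an uncountable field.

Let $\Xi \subset Z$ be the set of points $z$ such that $Z$ is singular at $z$, or $g$ is not flat over $z$, or $\Bm(\gamma_{Y}) \cap g^{-1}(z)$ has dimension at least $r$. It is a countable union of subvarieties of codimension at least $2$. Since the model is neat, so is $\phi(g^{-1}\Xi)$. A very general complete intersection curve $C$ of the $H_{i}$ is smooth and avoids this set and the image of the $\phi$-exceptional locus. Thus $C$ lifts to $Y$ and maps finitely to $Z \setminus \Xi$.

The scheme $V = Y \times_{Z} C$ is flat over $C$, irreducible of dimension $r+1$, and finite over $Y$. The preimage of each component of $\Bm(\gamma_{Y})$ meets every fiber of $V \to C$ in dimension at most $r-1$, and a general fiber in dimension at most $r-2$. It therefore has codimension at least $2$ in $V$. So $\gamma_{Y}$ is nef on a very general complete intersection surface in $V$, and $\gamma_{Y}^{2} \cdot A^{r-1} \cdot [V] \geq 0$.

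Let $F$ be the pull-back to $V$ of a point of $C$. For the intersection form defined by $A^{r-1}$, the non-zero class $F$ is isotropic and orthogonal to $\gamma_{Y}$. The Hodge index theorem yields $\gamma_{Y}|_{V} \equiv cF$ for some $c$. Since $g$ is flat and $Z$ is smooth along the image of $C$, the projection formula gives
\begin{equation*}
ca = \gamma_{Y} \cdot A^{r} \cdot [V] = a\,(g^{*}\beta \cdot C).
\end{equation*}
The lift of $C$ to $Y$ defines a section of $V \to C$, so $\gamma_{Y} \cdot C = c = g^{*}\beta \cdot C$. This is \eqref{test}.
\end{proof}

\begin{thrm} \label{descent}
Let $f: X \to Z_{0}$ be a fibration of good varieties and let $\alpha$ be a pseudo-effective class such that $\Ps(\alpha)$ is $f$-trivial. On any neat model there is a pseudo-effective class $\beta$ on $Z$ with $\Ps(\phi^{*}\alpha) \equiv \Ps(g^{*}\beta)$.
\end{thrm}

\begin{proof}
The class $\gamma = \Ps(\phi^{*}\alpha)$ is $g$-trivial by Corollary \ref{pullback} and Lemma \ref{squeeze}. Proposition \ref{vertical} gives $\gamma \equiv g^{*}\beta - E$ with $E$ vertical.

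Suppose that a prime divisor $\Theta \subset Z$ is the image of a component of $E$. Move a multiple of $g^{*}\Theta$ from $E$ to $g^{*}\beta$ so that the coefficients of $E$ along prime divisors with image $\Theta$ are non-negative and one of them is zero. We claim they all vanish. If not, since the fibers over $\Theta$ are connected, there are two such divisors $\Gamma$ and $\Gamma'$ with $\mult_{\Gamma}E = 0 < \mult_{\Gamma'}E$ whose intersection dominates $\Theta$. Choose a good model $\widetilde{\Gamma}$ of $\Gamma$ with a fibration onto a good variety generically finite over $\Theta$. For this fibration the horizontal part of $E|_{\widetilde{\Gamma}}$ is effective and non-zero. But $\gamma|_{\widetilde{\Gamma}}$ is pseudo-effective, contradicting Lemma \ref{squeeze}.

Thus we may assume that $E$ is $g$-exceptional. Lemma \ref{negativity} for $Y \to Y_{1}$ shows that $E \geq 0$. So $g^{*}\beta$ is pseudo-effective, and so is $\beta$. Proposition \ref{basic} (2) gives $\Ns(g^{*}\beta) \leq E$. For the opposite inequality set
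\begin{equation*}
D = \Ns(\phi^{*}\alpha) + \Ns(g^{*}\beta) - E.
\end{equation*}
Then $\phi^{*}\alpha - D \equiv \Ps(g^{*}\beta)$ is movable, and $\phi_{*}D \geq 0$ since $E$ is $\phi$-exceptional. By Lemma \ref{negativity} $D$ is effective, so $D \geq \Ns(\phi^{*}\alpha)$ by Proposition \ref{basic} (2). Hence $E = \Ns(g^{*}\beta)$.
\end{proof}

\section{Pseudo-effective Reduction Map}

Throughout this section $\alpha$ is a pseudo-effective class on a normal variety $X$.

\subsection{Construction}

\begin{defn}
A correspondence $R$ is \emph{balanced} if there is a surjective morphism $(e_{1},e_{2}): W \to R$ from a good variety such that $\Ps(e_{1}^{*}\alpha) \equiv \Ps(e_{2}^{*}\alpha)$.
\end{defn}

By Corollary \ref{pullback} (3), the equality persists on any good variety that surjects onto $W$.

\begin{prop} \label{balanced}
Balanced correspondences have the following properties.
\begin{enumerate}
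\item If $(s,w)$ is an $\alpha$-trivial covering family, then $R(s,w)$ is balanced.
\item If $\phi: Y \to X$ is a good model and $\pi: Y \to Z$ is a fibration of good varieties with $R(\pi)$ balanced, then $\Ps(\phi^{*}\alpha)$ is $\pi$-trivial.
\item Transposes and composites of balanced correspondences are balanced.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Passing to a neat model of $s$ does not change $R(s,w)$, so by Theorem \ref{descent} we may assume $\Ps(w^{*}\alpha) \equiv \Ps(s^{*}\beta)$. Let $W$ be a good model of the main component of $U \times_{V} U$, with projections $q_{1},q_{2}$ to $U$. Corollary \ref{pullback} (3) gives $\Ps(q_{i}^{*}w^{*}\alpha) \equiv \Ps(q_{i}^{*}s^{*}\beta)$. The right side does not depend on $i$.

(2) The main component of $Y \times_{Z} Y$ is birational to $R(\pi)$. So there is a good variety $W$ with a surjection $(q_{1},q_{2})$ onto it on which the two positive parts agree. Setting $\gamma = \Ps(\phi^{*}\alpha)$, we have
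\begin{equation*}
q_{1}^{*}\gamma - E_{1} \equiv q_{2}^{*}\gamma - E_{2}
\end{equation*}
where $E_{i}$ is $q_{i}$-exceptional. Let $y \in Y$ be general and let $F$ be the fiber of $\pi$ through $y$. Choose a component $G$ of $q_{2}^{-1}(y)$ with $q_{1}(G) = F$. Then $G$ avoids $E_{2}$, so $q_{1}^{*}\gamma|_{G} \equiv E_{1}|_{G}$. Since $F$ is general, $q_{1}(\Supp E_{1}) \cap F$ has codimension at least $2$ in $F$. In setting (A) both $F$ and $G$ are smooth. Lemma \ref{reflect} gives $\gamma|_{F} \equiv 0$.

(3) The statement on transposes is clear. Let $W \to R$ and $W' \to R'$ be as in the definition, and let $W_{0}$ be a dominant component of $R \times_{X} R'$. By Lemma \ref{composite} it surjects onto $R$ and $R'$. Hence some component of $W \times_{R} W_{0} \times_{R'} W'$ surjects onto $W$, $W_{0}$, and $W'$. On a good model of it, the three maps $x,y,z$ to $X$ satisfy $\Ps(x^{*}\alpha) \equiv \Ps(y^{*}\alpha) \equiv \Ps(z^{*}\alpha)$.
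\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(1)--(3)}:]
The diagonal is balanced, so Proposition \ref{quotient} applies to the set of balanced correspondences. For the resulting fibration, Proposition \ref{balanced} gives (1) and (2). Replace the fibration by a neat model. This does not change $R(\pi)$, and Theorem \ref{descent} gives (3).
\end{proof}

From now on we fix $\phi$, $\pi$, and $\beta$ as in Theorem \ref{main} (1)--(3).

\begin{cor} \label{base}
If $(s,w)$ is a $\beta$-trivial covering family of $Z$, then $w$ is constant on a general fiber of $s$.
\end{cor}

\begin{proof}
Let $\rho: Z_{1} \to Z_{2}$ be the reduction map of $\beta$, defined on a good model $Z_{1}$ of $Z$, and let $\beta_{1}$ be the pull-back of $\beta$. Choose a good model $Y'$ of $Y$ with a morphism $\pi_{1}: Y' \to Z_{1}$. By Corollary \ref{pullback} (3), the positive part of the pull-back of $\alpha$ to $Y'$ is $\pi_{1}^{*}\Ps(\beta_{1})$ minus an effective divisor. By Lemma \ref{squeeze} it is $(\rho \circ \pi_{1})$-trivial. The maximality of $\pi$ forces $\rho$ to be birational. Now apply Theorem \ref{main} (2) to $\beta$.
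\end{proof}

In setting (A) it matters that covering families have compact parameter spaces. The following variant of the construction of \cite{blanchard} shows that Theorem \ref{main} (2) does not extend to individual curves through very general points.

\begin{exmple}
Let $\mathcal{V}$ be the total space of $\mathcal{O}(1)^{\oplus 2} \oplus \mathcal{O}$ on $\mathbb{P}^{1}$. The sections $(a\zeta_{0} + b\zeta_{1}, -\bar{b}\zeta_{0} + \bar{a}\zeta_{1}, c)$ identify $\mathbb{C}^{3}$ with each fiber $\mathbb{R}$-linearly. Choose a lattice $\Lambda \subset \mathbb{C}^{3}$ with dense image in the last coordinate and set $X = \mathcal{V}/\Lambda$. The class $\alpha$ of $i\, dc \wedge d\bar{c}$ is nef and non-zero, so its reduction map is not constant. However, $\alpha$ vanishes on the image of every holomorphic section of $\mathcal{V}$, and the union of these curves through any one point is dense in $X$.
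\end{exmple}

\subsection{Almost Properness}

Let $\Gamma \subset X \times Z$ be the graph of the reduction map, with projections $p$ and $q$. Recall that $I$ is the indeterminacy locus and $X_{z} = p(q^{-1}(z))$. Define
\begin{equation*}
\Sigma = \bigcup p(E),
\end{equation*}
where $E$ runs over the components of $p^{-1}(I)$ that dominate $Z$. This is a closed subset of $I$, so it has codimension at least $2$. There is a dense Zariski open set $Z^{0} \subset Z$ such that
\begin{equation} \label{horizontal}
X_{z} \cap I \subset \Sigma \quad \text{for all } z \in Z^{0}.
\end{equation}

\begin{thrm} \label{sigma}
We have $\Sigma \subset \phi(\Supp \Ns(\phi^{*}\alpha))$. In particular $\Sigma \subset \NNef(\alpha)$.
\end{thrm}

\begin{proof}
Let $E$ be a component of $p^{-1}(I)$ dominating $Z$. Since $X$ is normal, the fibers of $p$ over $I$ are connected of positive dimension, so they have no isolated points. A general point of $E$ lies on no other component of $p^{-1}(I)$. Therefore $\dim E > \dim p(E)$.

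Choose a good variety $U$ and a morphism $j: U \to Y$ such that $U$ surjects onto $E$. After taking a Stein factorization and passing to good models, the map $U \to p(E)$ factors through a fibration $s: U \to V$ with $V$ good and $\dim V = \dim p(E)$. The map $w = \pi \circ j$ is surjective, so $(s,w)$ is a covering family of $Z$.

Suppose that $p(E) \not\subset \phi(\Supp \Ns(\phi^{*}\alpha))$. Then $j^{*}\Ns(\phi^{*}\alpha)$ is an $s$-vertical divisor. Since $j^{*}\phi^{*}\alpha$ comes from $V$, the class $j^{*}\Ps(\phi^{*}\alpha)$ is $s$-trivial. By Theorem \ref{main} (3),
\begin{equation*}
\Ps(w^{*}\beta) \equiv j^{*}\Ps(\phi^{*}\alpha) - \big( \Ns(w^{*}\beta) - j^{*}\Ns(\pi^{*}\beta) \big).
\end{equation*}
The divisor in parentheses is effective by Corollary \ref{pullback} (2). So Lemma \ref{squeeze} shows that $(s,w)$ is $\beta$-trivial, and by Corollary \ref{base} the map $w$ is constant on a general fiber of $s$. The same is then true of $U \to E \subset X \times Z$. Thus $\dim E \leq \dim V$, a contradiction.
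\end{proof}

It remains to resolve the map along general fibers without blowing up the rest of $I$.

\begin{proof}[Proof of Theorem \ref{main} \textup{(4)}:]
Flattening $p$ gives a coherent ideal $\mathfrak{a} \subset \mathcal{O}_{X}$, with zero set in $I$, whose normalized blow-up $W$ admits a morphism to $Z$. Write $\mathfrak{a}\mathcal{O}_{W} = \mathcal{O}_{W}(-D)$ and let $W^{0}$ be the preimage of $Z^{0}$. By \eqref{horizontal}, each component of $D$ that meets $W^{0}$ maps into $\Sigma$. So if $m$ exceeds the coefficients of $D$, then $\mathcal{I}_{\Sigma}^{m}\mathcal{O}_{W} \subset \mathcal{O}_{W}(-D)$ on $W^{0}$. Set
\begin{equation*}
\mathfrak{b} = \mathfrak{a} + \mathcal{I}_{\Sigma}^{m}
\end{equation*}
and let $\mu: X' \to X$ be the normalized blow-up of $\mathfrak{b}$. It is an isomorphism over $X \setminus \Sigma$, and $\Sigma \subset \NNef(\alpha)$ by Theorem \ref{sigma}.

In each of $W$ and $X'$ consider the open set on which $\mathfrak{a}$ and $\mathfrak{b}$ generate the same ideal. By the universal property of blowing up, these two sets are isomorphic over $X$. The first contains $W^{0}$. Thus $W^{0}$ is identified with a Zariski open subset of $X'$, and it is proper over $Z^{0}$.

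If $X$ is smooth in characteristic $0$, principalize $\mathfrak{b}$ by blowing up smooth centers over its zero set. The result dominates $X'$, and the preimage of $W^{0}$ is again proper over $Z^{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}:]
Put $\gamma = \Ps(\alpha)$. By Corollary \ref{pullback} (3), the data $\phi$, $\pi$, $\beta$ satisfy Theorem \ref{main} (1)--(3) for $\gamma$ as well. So \eqref{horizontal} and Theorem \ref{sigma} give $X_{z} \cap I \subset \NNef(\gamma)$ for $z \in Z^{0}$.

Conversely, suppose $z \notin \Bm(\beta)$ and $x \in X_{z} \setminus I$. Let $\phi': Y' \to X$ be any good model dominating $Y$, with induced map $\pi': Y' \to Z$. Then
\begin{equation*}
\phi'^{*}\gamma - \Ns(\phi'^{*}\gamma) \equiv \pi'^{*}\beta - \Ns(\pi'^{*}\beta).
\end{equation*}
The reduction map is a morphism near $x$ and takes $x$ to $z$. By Corollary \ref{pullback} (1), there is a neighborhood $O$ of $x$ over which $\pi'$ factors through $\phi'$ and $\Ns(\pi'^{*}\beta)$ vanishes. Thus the $\phi'$-exceptional divisor $\Ns(\phi'^{*}\gamma)$ has degree $0$ on every curve contracted to a point of $O$. By the usual negativity lemma it vanishes over $O$. Since such models are cofinal, $x \notin \NNef(\gamma)$.

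Finally, the map is almost proper exactly when the closed set $q(p^{-1}(I))$ is not all of $Z$. This gives the last statement.
\end{proof}

\section{$L$-trivial Reduction Map}

We now work in setting (P) over an uncountable field, with a pseudo-effective divisor $L$ on a normal variety $X$. An irreducible curve $C$ is \emph{null} if $L \cdot C = 0$.

\subsection{Gluing Curves}

The Hilbert scheme of $\mathbb{P}^{3} \times X$ provides countably many smooth families $U_{i} \to V_{i}$ of irreducible projective curves over irreducible quasi-projective bases, with morphisms $w_{i}: U_{i} \to X$, such that every member maps onto a null curve and the normalization of every null curve occurs. Let $X^{\natural}$ be the set of points outside $\Bm(L)$ over which every $w_{i}$ is flat. By generic flatness it contains the very general point of $X$. If a member of $U_{i}$ meets $X^{\natural}$, then $w_{i}$ is dominant.

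\begin{lem} \label{glue}
Suppose that two null curves $C_{1}$ and $C_{2}$ meet at a point $y \in X^{\natural}$. Then every finite subset $\Lambda \subset C_{1} \cup C_{2}$ lies on a null curve.
\end{lem}

\begin{proof}
We may assume $\Lambda$ has at least two points. Choose a family $U \to V$ containing the normalization of $C_{2}$, and a point $u$ of that member lying over $y$. Since $U \to X$ is flat at $u$, there is a smooth curve $B \to U$ through $u$ whose image in $X$ is dense in $C_{1}$. Compactify $B \times_{V} U$ to a smooth projective fibered surface $S$ with a morphism $h: S \to X$. It has a section $T$ and a smooth fiber $F_{0}$, meeting over $y$, with $h(T) = C_{1}$ and $h(F_{0}) = C_{2}$.

Since $y \notin \Bm(L)$, the divisor $h^{*}L$ is pseudo-effective, and in its Zariski decomposition $P + N$ neither $T$ nor $F_{0}$ is a component of $N$. As $h^{*}L$ has degree $0$ on both curves, so do $P$ and $N$. In particular $N$ is disjoint from $T \cup F_{0}$.

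For large $m$ the divisor $D = T + mF_{0}$ is ample on its support. Then $D^{2} > 0 = P \cdot D$, so $P \equiv 0$. By the theorem of Zariski and Fujita (\cite{fujita}), a divisor that is ample on its base locus is semiample. Thus $D$ defines a birational morphism $S \to \overline{S}$ that contracts $N$ and is an isomorphism near $\Supp D$. Lift $\Lambda$ to $\Supp D$. By Bertini's theorem there is an irreducible curve on $\overline{S}$ through the images of these points that avoids the finite image of $N$. Its strict transform has degree $0$ against $h^{*}L \equiv N$, so its image in $X$ is the required curve.
\end{proof}

\subsection{Construction and Properties}

\begin{proof}[Proof of Theorem \ref{ltrivial}:]
The $m$-tuples of points lying on a null curve form a countable union of constructible subsets of $X^{m}$, one for each $U_{i}$. So if a very general point of a subvariety of $X^{m}$ lies on a null curve, then a general point lies on a member of one family $U_{i}$.

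Call a correspondence \emph{linked} if it is the diagonal or if its general point is a pair on a null curve. By Lemmas \ref{composite} and \ref{glue}, composites of linked correspondences are linked. Let $\phi: Y \to X$ and $\pi: Y \to Z$ be given by Proposition \ref{quotient}. Being linked is a birational condition, so we may replace $X$ by $Y$.

A curve $C$ through a point of $X^{\natural}$ has $L \cdot C \geq 0$. If it is null, it belongs to a dominant family, whose correspondence is linked. Then $\pi$ contracts the general member of this family, and so every member. This proves (1).

For (2), let $(y_{1},\ldots,y_{m})$ be a very general tuple of points in a common fiber. Then $y_{1} \in X^{\natural}$, and each pair $(y_{1},y_{j})$ lies on a null curve since $R(\pi)$ is linked. Apply Lemma \ref{glue} repeatedly, keeping $y_{1}$ in $\Lambda$, to find a null curve through all of the points. By the first paragraph the same holds for a general tuple, using one dominant family. Its members are contracted by $\pi$.

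For (3) we may assume $\dim F > 0$. Compactify the family of curves obtained for $m = 2$ and pass to good models. By Lemma \ref{squeeze} we obtain an $L$-trivial covering family whose correspondence is $R(\pi)$. Proposition \ref{balanced} shows that $\Ps(L)$ is $\pi$-trivial. So $L|_{F} \equiv \Ns(L)|_{F}$ is pseudo-effective for general $F$. The same argument now applies to the constant map on a good model $\widetilde{F}$ of $F$, because two general points of $\widetilde{F}$ lie on a null curve. It yields $\Ps(L|_{\widetilde{F}}) \equiv 0$.

Finally, a fibration satisfying (1) contracts the null curves through very general points. By (2) it contracts the general fiber of $\pi$, which proves (4).
\end{proof}

We finish by showing that Theorem \ref{main} (4) has no analogue for this map.

\begin{exmple} \label{notproper}
We start from a surface of the kind introduced in \cite{zariski}. Let $N \subset \mathbb{P}^{2}_{\mathbb{C}}$ be a smooth cubic. Blow up the $12$ points cut out on $N$ by a general quartic and one very general point $p \in N$. Let $B$ be the exceptional curve over $p$, and keep writing $N$ for the strict transform of the cubic. Now blow up a point of $B \setminus N$ to obtain a surface $S$ with a new exceptional curve $E$.

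Any irreducible curve $C \neq E$ on $S$ that avoids $N$ also avoids $E$. Indeed, let $C'$ be its image on the blow-up of the first $13$ points. The line bundle $\mathcal{O}(C')|_{N}$ is trivial, and since $p$ is very general this forces $C' \cdot B = 0$. As $B$ meets $N$ we have $C' \neq B$, so $C'$ avoids $B$. On the other hand, two general points of $S$ lie on the strict transform of an irreducible quartic through the $12$ points, and this curve avoids $N$.

Let $\rho: X \to S$ be the $\mathbb{P}^{1}$-bundle compactifying the total space of $\mathcal{O}_{S}(E)$, and let $S_{\infty}$ be the section at infinity. Set
\begin{equation*}
L = S_{\infty} + \rho^{*}N.
\end{equation*}
Dividing by the canonical section $s_{E}$ of $\mathcal{O}_{S}(E)$ defines a rational function $t$ on $X$ that is regular away from $S_{\infty} \cup \rho^{-1}(E)$. A null curve through a general point avoids $\Supp L$. Its image in $S$ is a curve avoiding $N$, and hence $E$. So $t$ is constant on it. Conversely, the general level sets of $t$ are the sections $c \cdot s_{E}$, and on each of them the quartics are null curves joining two general points. Thus the $L$-trivial reduction map is $t: X \dashrightarrow \mathbb{P}^{1}$.

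All of these sections contain the copy of $E$ in the zero section. This curve is disjoint from $\Supp L$, which contains $\Bm(L)$. So the general fibers of $t$ still meet on every model that is an isomorphism over $X \setminus \Bm(L)$, and $t$ is not almost proper on any such model.
\end{exmple}

\end{document}
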